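\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\WB}{W\!B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Maximizing the first nontrivial Steklov eigenvalue among domains of small volume in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supremum of the first nontrivial Steklov eigenvalue over all domains of a given small volume in a Riemannian manifold. Fall and Weth found the first two terms of this profile on closed surfaces and conjectured the corresponding expansion in higher dimensions. We prove it on every complete manifold with bounded Ricci curvature and positive injectivity radius. On closed manifolds we then solve the maximization problem itself for small volumes. Maximizers exist, they are smooth perturbations of geodesic balls, their eigenvalue has multiplicity equal to the dimension, and they correspond to the maximum points of a smooth function on the manifold. We also obtain a stability estimate, the third term of the profile, and Brock's inequality for all domains of small volume in spheres and projective spaces.

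\medskip\noindent\textbf{MSC 2020}: 35P15 - 49Q10 - 53C21 - 58J50.
\end{abstract}

\section{Introduction}
Throughout this paper, $(\M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $N\ge2$. A domain is a bounded connected open set $\Omega\subset\M$ with Lipschitz boundary, and $\eta$ is its outer unit normal. We write $0=\nu_1(\Omega,g)<\nu_2(\Omega,g)\le\dots$ for the eigenvalues of the Steklov problem
$$
\Delta_g f=0\quad\text{in }\Omega,\qquad \partial_\eta f=\nu f\quad\text{on }\partial\Omega .
$$
In $\R^N$, balls maximize $\nu_2$ under a volume constraint. This is due to Weinstock \cite{Weinstock} for simply connected planar domains and to Brock \cite{Brock} in general, and Brasco, De Philippis and Ruffini \cite{BDR} proved a quantitative version. Escobar \cite{Escobar} treated simply connected domains in two-dimensional space forms. Brock's theorem was extended to the noncompact rank one symmetric spaces by Binoy and Santhanam \cite{BS} and by Castillon and Ruffini \cite{CR}. The latter authors also showed that it fails in general on the sphere. We refer to \cite{CGGS} for a survey.

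On a general manifold, Fall and Weth \cite{FW} introduced the \emph{Weinstock-Brock profile}
$$
\WB_\M(v):=\sup\{\nu_2(\Omega,g)\::\:\Omega\subset\M,\ |\Omega|_g=v\},\qquad 0<v<|\M|_g .
$$
We always relate $v$ to a length $\rho$ by $v=|B|\rho^N$, where $B\subset\R^N$ is the unit ball. Thus $\WB_{\R^N}(v)=1/\rho$. Let $S$ be the scalar curvature and $S_\M:=\sup_\M S$. It is shown in \cite{FW} that, for each $p\in\M$,
\begin{equation}\label{eq:lower}
\WB_\M(v)\ge\frac1\rho+\frac{S(p)}{2N(N+2)}\,\rho+o(\rho)\qquad\text{as }v\to0,
\end{equation}
and that this is sharp for domains confined to small neighborhoods of $p$. For unconfined domains, Fall and Weth proved the matching upper bound on closed surfaces and conjectured it on closed manifolds of dimension $N\ge3$. Our first result proves this conjecture, and it does not require compactness.

\begin{thm}\label{thm:1}
Let $\M$ have bounded Ricci curvature and positive injectivity radius. Then
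$$
\WB_\M(v)=\frac1\rho+\frac{S_\M}{2N(N+2)}\,\rho+o(\rho)\qquad\text{as }v\to0 .
$$
\end{thm}

If the Ricci curvature is bounded below but not above, then $S_\M=\infty$ and $(\rho\WB_\M(v)-1)/\rho^2\to\infty$ by \eqref{eq:lower}. Without the assumption on the injectivity radius, even the leading term may be wrong, see Remark~\ref{rem:inj}.

An expansion does not tell us whether maximizing domains exist, or what they are. Our main result answers these questions. We say that $\M$ has \emph{bounded geometry} if its injectivity radius is positive and the curvature tensor $\Rm$ and each of its covariant derivatives are bounded. This includes all closed manifolds. We put $E:=\Ric-\frac SNg$ and
\begin{equation}\label{eq:Q}
Q:=\frac{1}{8N(N+2)(N+4)}\Bigl(2\Delta_gS+|\Rm|^2+\frac{8|E|^2}{(N+1)^2}+\frac{(3N+4)S^2}{N(N+2)}\Bigr).
\end{equation}

\begin{thm}\label{thm:2}
Let $\M$ have bounded geometry. There exist $\rho_0,c>0$, a smooth function $W:\M\times(-\rho_0,\rho_0)\to\R$ which is even in $\rho$, and smooth domains $\Omega_{p,\rho}$ of volume $v=|B|\rho^N$, such that the following holds for $0<\rho<\rho_0$, with remainders uniform in $p\in\M$.
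\begin{itemize}
\item[(i)] In geodesic polar coordinates at $p$ we have $\Omega_{p,\rho}=\{r<\rho(1+w_{p,\rho}(\theta))\}$ with
\begin{equation}\label{eq:shape}
w_{p,\rho}(\theta)=\Bigl(\frac{S(p)}{6N(N+2)}+\frac{E_p(\theta,\theta)}{3(N+1)}\Bigr)\rho^2+O(\rho^3)\qquad\text{in }C^3 .
\end{equation}
The eigenvalues of $\Omega_{p,\rho}$ satisfy $\nu_2=\dots=\nu_{N+1}=W(p,\rho)/\rho<\nu_{N+2}$, and
\begin{equation}\label{eq:W}
W(p,\rho)=1+\frac{S(p)}{2N(N+2)}\rho^2+Q(p)\rho^4+O(\rho^6).
\end{equation}
\item[(ii)] With $W^*(\rho):=\sup_{p\in\M}W(p,\rho)$, we have the exact formula
$$
\WB_\M(v)=W^*(\rho)/\rho .
$$
A domain of volume $v$ is a maximizer if and only if it equals $\Omega_{p,\rho}$ for a point $p$ with $W(p,\rho)=W^*(\rho)$.
\item[(iii)] For every domain $\Omega\subset\M$ of volume $v$ there exists $p\in\M$ with
\begin{equation}\label{eq:stab}
W^*(\rho)-\rho\,\nu_2(\Omega,g)\ge\frac12\bigl(W^*(\rho)-W(p,\rho)\bigr)+c\Bigl(\frac{|\Omega\triangle\Omega_{p,\rho}|_g}{v}\Bigr)^2 .
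\end{equation}
\end{itemize}
\end{thm}

Our lower bounds come from smooth domains. Hence both theorems remain true if, as in \cite{FW}, only regular domains are admitted. We note two consequences.

\begin{cor}\label{cor:1}
Let $\M$ be closed, and let $Q_\M:=\max\{Q(p):S(p)=S_\M\}$.
\begin{itemize}
\item[(i)] The supremum $\WB_\M(v)$ is attained for all small $v$, and
$$
\WB_\M(v)=\frac1\rho+\frac{S_\M}{2N(N+2)}\,\rho+Q_\M\,\rho^3+o(\rho^3)\qquad\text{as }v\to0 .
$$
The centers $p$ of the maximizers accumulate only at points where $S=S_\M$ and $Q=Q_\M$.
\item[(ii)] If all global maximum points of $S$ are nondegenerate, then $\rho\WB_\M(v)$ has an asymptotic expansion to all orders in powers of $\rho^2$. If in addition there is only one such point, the maximizer is unique for small $v$.
\end{itemize}
\end{cor}

We call $\M$ \emph{harmonic} if, up to some fixed radius, the volume density in normal coordinates is a function of the distance to the center alone. Examples are the space forms and the rank one symmetric spaces, together with their compact quotients.

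\begin{cor}\label{cor:2}
\begin{itemize}
\item[(i)] Let $\M$ be harmonic and of bounded geometry. For small $v$, geodesic balls are the only maximizers of $\nu_2$ among all domains of volume $v$, and \eqref{eq:stab} holds with a geodesic ball $\Omega_{p,\rho}$.
\item[(ii)] Let $\M_\kappa$ be the simply connected $N$-dimensional space form of curvature $\kappa$. If $S\ge N(N-1)\kappa$ on $\M$ and $\WB_\M(v)\le\WB_{\M_\kappa}(v)$ for all small $v$, then $\M$ has constant sectional curvature $\kappa$.
\end{itemize}
\end{cor}

On the sphere, part (i) makes no assumption on the topology or the diameter of the domain, while by \cite{CR} the restriction on the volume cannot in general be removed. Part (ii) is a counterpart of a rigidity theorem of Cheng \cite{Cheng} for the isoperimetric profile.

Let us compare our arguments with earlier ones. The proof in \cite{FW} for $N=2$ shows that almost maximizing domains have small diameter. As noted there, this is not to be expected for $N\ge3$. We use instead that most of the \emph{boundary measure} lies near one point. We then truncate the $N$ coordinate test functions and add one more test function, which vanishes near that point and is constant far from it. The extra function penalizes remote boundary, and hence remote volume. Near the point we use the divergence theorem, in the spirit of \cite{BDR,FW}.

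The domains $\Omega_{p,\rho}$ come from a Lyapunov-Schmidt reduction. This method was used for constant mean curvature spheres in \cite{Ye,PX}, and for extremal domains of the first Dirichlet eigenvalue in \cite{PS,DS}. To cope with the multiplicity of $\nu_2(B)$, we solve an overdetermined problem for a vector of $N$ eigenfunctions whose Gram matrix is left free. The model for Theorem~\ref{thm:2}(ii) is Nardulli's reduction of the isoperimetric problem for small volumes \cite{Nardulli}, which relies on the existence and regularity theory for isoperimetric regions. We use no such theory. We compare an arbitrary domain directly with one of the $\Omega_{p,\rho}$. The error is quadratic in a Lagrange multiplier, and it turns out to be much smaller than the gap $W^*(\rho)-W(p,\rho)$.

In Section~\ref{s:2} we construct the domains $\Omega_{p,\rho}$ and prove Theorem~\ref{thm:2}(i). Section~\ref{s:3} contains the upper bound for arbitrary domains. We deduce Theorem~\ref{thm:1} from it in Section~\ref{s:4}, and the remaining results in Section~\ref{s:5}.

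\medskip\noindent\emph{General Notation:} We put $rB=\{|x|<r\}$ and $\Sigma=\partial B$. Points of $\Sigma$ are denoted by $\theta$, and $\la f\ra$ is the mean value of $f$ over $\Sigma$. The volume and surface measures of a metric $\gamma$ are $v_\gamma$ and $\sigma_\gamma$. For $\R^N$-valued maps, $|u|$ is the euclidean norm and $|\nabla u|_\gamma^2=\sum_i|\nabla u^i|_\gamma^2$. Norms of tensors are full sums of squares, so that $|\Rm|^2=2N(N-1)$ on the unit sphere. We frequently use the variational inequality
\begin{equation}\label{eq:var}
\nu_2(\Omega,g)\int_{\partial\Omega}|f-\bar f|^2\,d\sigma_g\le\int_\Omega|\nabla f|_g^2\,dv_g ,
\end{equation}
where $f$ is a scalar or vector valued Lipschitz function and $\bar f$ is its mean over $\partial\Omega$.

\section{Construction and expansion of the candidate domains}\label{s:2}
In this section $\M$ has bounded geometry. A frame at $p$ is a linear isometry $e:\R^N\to T_p\M$, and we use it to identify these spaces. Let $g^e=(\exp_p\circ\, e)^*g$ and
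$$
\Psi_{e,\rho}(x):=\exp_p(\rho\, ex),\qquad \gamma_{e,\rho}(x):=\bigl(g^e_{ij}(\rho x)\bigr)_{ij}.
$$
Then $\gamma_{e,\rho}=\Psi_{e,\rho}^*(\rho^{-2}g)$ for $\rho\neq0$. For $x$ in a fixed ball and $|\rho|$ small, the map $(e,\rho,x)\mapsto\gamma_{e,\rho}(x)$ is smooth with bounded derivatives of each order, where the frame bundle carries its natural metric. This follows from the uniform bounds for the metric in normal coordinates \cite{Eichhorn} and the geodesic equation.

Let $J(x)$ be the matrix of the Jacobi operator $R(\cdot,x)x$ at $p$, with the sign for which $q(x):=\tr J(x)=\Ric(x,x)$. Define $J'$ and $J''$ in the same way from $\nabla_xR$ and $\nabla^2_{x,x}R$. We have
\begin{equation}\label{eq:J}
J(x)x=0,\qquad \textstyle\sum_j\partial_jJ_{ij}(x)=-(\Ric\,x)_i .
\end{equation}
The classical expansions in normal coordinates (see \cite{Gray}) read, for $\gamma=\gamma_{e,\rho}$,
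\begin{equation}\label{eq:metric}
\begin{aligned}
\gamma^{-1}&=\Id+\tfrac{\rho^2}{3}J+\tfrac{\rho^3}{6}J'+\rho^4\bigl(\tfrac1{15}J^2+\tfrac1{20}J''\bigr)+O(\rho^5),\\
\sqrt{\det\gamma}&=1-\tfrac{\rho^2}{6}q-\tfrac{\rho^3}{12}\tr J'+\rho^4\bigl(\tfrac1{72}q^2-\tfrac1{180}\tr J^2-\tfrac1{40}\tr J''\bigr)+O(\rho^5).
\end{aligned}
\end{equation}

Fix $\alpha\in(0,1)$ and $\chi\in C_c^\infty(\frac12,\frac32)$ with $\chi=1$ near $1$. Our unknown is
$$
z=(w,\phi,\nu,\lambda,a,K)\in\mathcal X:=C^{3,\alpha}(\Sigma)\times C^{3,\alpha}(\overline B,\R^N)\times\R\times\R\times\R^N\times\mathfrak{so}(N),
$$
close to $z_0:=(0,0,1,1,0,0)$. We extend $\phi$ to a $C^{3,\alpha}$ map with support in $2B$ by a fixed bounded linear operator, and we put
$$
\Phi_w(x):=\bigl(1+\chi(|x|)w(x/|x|)\bigr)x,\qquad D:=\Phi_w(B),\qquad u(x):=x+\phi(\Phi_w^{-1}(x)).
$$
Thus $D=\{r\theta:0\le r<1+w(\theta)\}$. Let $\eta$ and $H$ be the outer normal and the sum of the principal curvatures of $\partial D$ with respect to $\gamma=\gamma_{e,\rho}$. We consider the system
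\begin{subequations}\label{eq:sys}
\begin{gather}
\Delta_\gamma u=0\quad\text{in }D,\label{eq:a}\\
\partial_\eta u=\nu u+Ku\quad\text{on }\partial D,\label{eq:b}\\
\nu\bigl(\partial_\eta|u|^2+H|u|^2\bigr)-|\nabla u|_\gamma^2=\lambda+a\cdot x\quad\text{on }\partial D,\label{eq:c}\\
|D|_\gamma=|B|,\qquad\int_Dx\,dv_\gamma=0,\qquad\int_{\partial D}|u|^2d\sigma_\gamma=N|B|,\label{eq:d}\\
\la\phi\otimes\theta-\theta\otimes\phi\ra=0 .\label{eq:e}
\end{gather}
\end{subequations}
Equation \eqref{eq:c} expresses stationarity with respect to the domain, with multipliers $\lambda$ and $a$ for the volume and the center of mass. Condition \eqref{eq:e} and the unknown $K$ account for the freedom to rotate $u$. For $\rho=0$, the system is solved by $z_0$.

\begin{pro}\label{pro:ift}
There exist $\rho_0>0$ and a neighborhood of $z_0$ in which, for every frame $e$ and $|\rho|<\rho_0$, the system \eqref{eq:sys} has exactly one solution $z(e,\rho)$. It is a smooth function of $(e,\rho)$ with bounded derivatives of each order, and $z(e,\rho)=z_0+O(\rho^2)$. Moreover $K=0$, the domain $D$ is smooth, and
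\begin{equation}\label{eq:mult}
\nu_2(D,\gamma)=\dots=\nu_{N+1}(D,\gamma)=\nu<\nu_{N+2}(D,\gamma).
\end{equation}
\end{pro}

\begin{proof}
Move all terms to the left, pull back by $\Phi_w$, and divide \eqref{eq:d} by $N|B|$. The system becomes $\mathcal F(e,\rho,z)=0$, where $\mathcal F$ is a smooth map into
$$
C^{1,\alpha}(\overline B,\R^N)\times C^{2,\alpha}(\Sigma,\R^N)\times C^{1,\alpha}(\Sigma)\times\R\times\R^N\times\R\times\mathfrak{so}(N)
$$
with bounded derivatives of each order. The map $\mathcal F(e,0,\cdot)$ does not depend on $e$, and $\mathcal F(e,\rho,z_0)=O(\rho^2)$. We show that $\mathcal L:=\partial_z\mathcal F(e,0,z_0)$ is invertible.

Let $Tw:=\nabla_\Sigma w+w\theta$. Its adjoint in $L^2(\Sigma)$ is $T^*\phi=\theta\cdot\phi-\dv_\Sigma\phi^\top$, where $\phi^\top$ is the tangential part of $\phi$. In the euclidean metric we have, to first order in $w$,
$$
\eta=\theta-\nabla_\Sigma w,\qquad H=N-1-\Delta_\Sigma w-(N-1)w .
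$$
Also $\dv\phi=\theta\cdot\partial_r\phi+(N-1)\theta\cdot\phi+\dv_\Sigma\phi^\top$ on $\Sigma$. Therefore
\begin{equation}\label{eq:L}
\mathcal L(w,\phi,\dot\nu,\dot\lambda,a,K)=
\begin{pmatrix}
\Delta\phi\\
\partial_r\phi-\phi-Tw-\dot\nu\theta-K\theta\\
-\Delta_\Sigma w+(N+1)w+2T^*\phi+(N+1)\dot\nu-\dot\lambda-a\cdot\theta\\
\la w\ra\\
\la w\theta\ra\\
\la(N+1)w+2\theta\cdot\phi\ra\\
\la\phi\otimes\theta-\theta\otimes\phi\ra
\end{pmatrix}.
\end{equation}
By Schauder theory, the triangular operator
$$
(w,\phi)\mapsto\bigl(\Delta\phi,\ \partial_r\phi+\phi-Tw,\ -\Delta_\Sigma w+(N+1)w\bigr)
$$
is an isomorphism onto the product of the first three spaces. The remaining terms in \eqref{eq:L} are compact, and there are as many scalar unknowns as scalar equations. Hence $\mathcal L$ is Fredholm of index zero.

Suppose that \eqref{eq:L} vanishes. Then $\phi$ is harmonic and $\la Tw\ra=N\la w\theta\ra=0$, so the mean of the second row gives $\la\phi\ra=0$. The last four rows also give $\la\theta\cdot\phi\ra=\la K\theta\cdot\phi\ra=0$. Multiply the second row by $2\phi$ and the third by $w$, take means and add. The terms with $T$ and $T^*$ cancel, and we obtain
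$$
2\la(\partial_r\phi-\phi)\cdot\phi\ra+\la|\nabla_\Sigma w|^2+(N+1)w^2\ra=0 .
$$
Since $\phi$ is harmonic with mean zero, the first term is nonnegative and vanishes only for linear $\phi$. Thus $w=0$ and $\phi=Ax$, where $A$ is symmetric and trace free. The second row now gives $\dot\nu=0$ and $K=0$. The third row reads $2(N+1)\theta\cdot A\theta=\dot\lambda+a\cdot\theta$. These are spherical harmonics of different degrees, so $A$, $\dot\lambda$ and $a$ vanish. Hence $\mathcal L$ is invertible. The implicit function theorem, whose constants are uniform in $e$, gives the assertions on $z(e,\rho)$.

The matrix $A=\int_{\partial D}u\otimes u\,d\sigma_\gamma$ is positive definite, and $KA$ is symmetric by Green's formula. Thus $KA+AK=0$, which forces $K=0$. So $u^1,\dots,u^N$ are independent eigenfunctions with eigenvalue $\nu=1+O(\rho^2)$. Since $\Phi_w^*\gamma=\Id+O(\rho^2)$, the min-max principle gives $\nu_{N+2}(D,\gamma)=2+O(\rho^2)$, and \eqref{eq:mult} follows.

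Finally, if $\partial D\in C^{m,\alpha}$ with $m\ge3$, then $u\in C^{m,\alpha}(\overline D)$ by \eqref{eq:a} and \eqref{eq:b}. As $u\ne0$ on $\partial D$, equation \eqref{eq:c} gives $H\in C^{m-1,\alpha}$, whence $\partial D\in C^{m+1,\alpha}$. So $D$ is smooth.
\end{proof}

The system is equivariant under $O(N)$. By uniqueness,
$$
W(p,\rho):=\nu(e,\rho)\qquad\text{and}\qquad\Omega_{p,\rho}:=\Psi_{e,\rho}(D)\quad(\rho>0)
$$
do not depend on the frame $e$ at $p$. Since $\gamma_{e,-\rho}=\gamma_{-e,\rho}$, the function $W$ is even in $\rho$. We will decrease $\rho_0$ whenever necessary. To differentiate $W$, we associate with $z$ the functional
$$
\mathcal E_z(D',\gamma'):=\int_{D'}\bigl(|\nabla u|_{\gamma'}^2+\lambda+a\cdot x\bigr)dv_{\gamma'}-\nu\int_{\partial D'}|u|^2d\sigma_{\gamma'} .
$$

\begin{lem}\label{lem:var}
Let $z=z(e,\rho)$. Let $(D_t,\gamma_t)$ be a $C^1$ family of $C^2$ domains and metrics with $(D_0,\gamma_0)=(D,\gamma)$ and $|D_t|_{\gamma_t}=|B|$. If $\nu(t):=\nu_2(D_t,\gamma_t)$ is differentiable at $0$, then
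$$
N|B|\,\nu'(0)=\frac{d}{dt}\Big|_{t=0}\Bigl(\mathcal E_z(D,\gamma_t)-a\cdot\int_{D_t}x\,dv_{\gamma_t}\Bigr).
$$
\end{lem}

\begin{proof}
The mean $m_t$ of $u$ over $(\partial D_t,\gamma_t)$ is $O(t)$. By \eqref{eq:var} and \eqref{eq:mult}, the function
$$
t\mapsto\int_{D_t}|\nabla u|^2_{\gamma_t}dv_{\gamma_t}-\nu(t)\int_{\partial D_t}|u-m_t|^2d\sigma_{\gamma_t}
$$
is nonnegative and vanishes at $0$, so its derivative at $0$ is zero. This function equals
$$
\mathcal E_z(D_t,\gamma_t)-\lambda|B|-a\cdot\int_{D_t}x\,dv_{\gamma_t}-N|B|(\nu(t)-\nu)+O(t^2).
$$
By the first variation formulas for volume and boundary integrals, \eqref{eq:c} says that $t\mapsto\mathcal E_z(D_t,\gamma)$ is stationary at $0$. The claim follows.
\end{proof}

The next estimate is the reason why the formula in Theorem~\ref{thm:2}(ii) has no error term.

\begin{lem}\label{lem:a}
There is a constant $C$ such that, for every frame $e$ at any $p\in\M$ and $0<\rho<\rho_0$,
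$$
|a(e,\rho)|^2\le C\rho^4\bigl(W^*(\rho)-W(p,\rho)\bigr).
$$
\end{lem}

\begin{proof}
Let $\xi\in\Sigma$ and $p_t=\Psi_{e,\rho}(t\xi)$, and let $e_t$ be the parallel transport of $e$ along this geodesic. Put $D_t=\Psi_{e,\rho}^{-1}(\Omega_{p_t,\rho})$ and $x_t=\Psi_{e_t,\rho}^{-1}\circ\Psi_{e,\rho}$. The vector $\exp_p^{-1}y$ is the gradient at $p$ of $-\frac12\dist(\cdot,y)^2$, and the Hessian of this function is $-g+O(\dist(p,y)^2)$. Hence $\partial_tx_t|_{t=0}=-\xi+O(\rho^2)$ on $2B$. By \eqref{eq:d} we have $\int_{D_t}x_t\,dv_\gamma=0$, and so
$$
\frac{d}{dt}\Big|_{t=0}\int_{D_t}x\,dv_\gamma=|B|\xi+O(\rho^2).
$$
Lemma~\ref{lem:var} with $\gamma_t=\gamma$ and $\nu(t)=W(p_t,\rho)$ gives $N\rho\,d_pW(e\xi)=-a\cdot(\xi+O(\rho^2))$. Taking $\xi$ parallel to $a$, we find $|a|\le2N\rho|\nabla_pW|_g$.

Since $W(\cdot,0)=1$ and $\partial_\rho W(\cdot,0)=0$, the bounds in Proposition~\ref{pro:ift} give $|\nabla_p^2W|_g\le C\rho^2$ on $\M$. Taylor's formula along the geodesic in the direction of $\nabla_pW$ yields
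$$
W^*(\rho)\ge W(p,\rho)+t|\nabla_pW|_g-\tfrac12C\rho^2t^2\qquad\text{for all }t>0 .
$$
Thus $|\nabla_pW|_g^2\le2C\rho^2(W^*(\rho)-W(p,\rho))$, and the lemma follows.
\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:2}(i).

\begin{pro}\label{pro:exp}
The expansions \eqref{eq:shape} and \eqref{eq:W} hold.
\end{pro}

\begin{proof}
Write $z(e,\rho)=z_0+\rho^2z_2+O(\rho^3)$ and $s:=\frac{S}{6N(N+2)}$. By \eqref{eq:J}, \eqref{eq:metric} and the Gauss lemma, the unit ball has normal $\eta=\theta$ and satisfies, up to $O(\rho^3)$,
\begin{gather*}
\Delta_\gamma x=-\tfrac23\rho^2\Ric\,x,\qquad H=N-1-\tfrac13\rho^2q,\qquad|\nabla x|_\gamma^2=N+\tfrac13\rho^2q,\\
|B|_\gamma=|B|(1-Ns\rho^2),\qquad\sigma_\gamma(\Sigma)=N|B|\bigl(1-(N+2)s\rho^2\bigr).
\end{gather*}
Hence $z_2$ is the unique solution of
\begin{equation}\label{eq:z2}
\mathcal Lz_2=\bigl(\tfrac23\Ric\,x,\ 0,\ \tfrac23q,\ s,\ 0,\ (N+2)s,\ 0\bigr).
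\end{equation}
The polynomials $P(x):=E(x,x)$ and $Z(x):=(N+2)P(x)x-2|x|^2Ex$ are harmonic. On $\Sigma$ we have $q=P+S/N$, $2E\theta=2P\theta+\nabla_\Sigma P$ and $Z=NP\theta-\nabla_\Sigma P$. It follows that
$$
TP=\frac{2(N+1)E\theta-Z}{N+2},\qquad T^*\theta=1,\qquad T^*(E\theta)=(N+1)P,\qquad T^*Z=-NP .
$$
Substitution in \eqref{eq:L} now shows that \eqref{eq:z2} is solved by $z_2=(w_2,\phi_2,3s,-3s,0,0)$, where
\begin{gather*}
w_2=s+bP,\qquad\phi_2=\frac{|x|^2-1}{3(N+2)}\Ric\,x+\frac s2x+b'Ex-\frac{b}{2(N+2)}Z,\\
b=\frac1{3(N+1)},\qquad b'=-\frac{N^2+2N-2}{6(N+1)^2(N+2)} .
\end{gather*}
This proves \eqref{eq:shape}.

For $z$ near $z_0$ with associated domain $D$, let $\ell_j(z)$ be the coefficient of $t^j$ in the Taylor expansion of $\mathcal E_z(D,\gamma_{e,t})/(N|B|)$. Note that $\ell_1=0$. We apply Lemma~\ref{lem:var} to the solutions with parameter $\rho+t$. Their centers of mass vanish, so
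$$
\partial_\rho W=2\rho\,\ell_2(z(e,\rho))+3\rho^2\ell_3(z(e,\rho))+4\rho^3\ell_4(z(e,\rho))+O(\rho^4).
$$
Since $W$ is smooth and even in $\rho$, we conclude that
\begin{equation}\label{eq:Wl}
W=1+\ell_2(z_0)\rho^2+\bigl(\ell_4(z_0)+\tfrac12\ell_2'(z_0)z_2\bigr)\rho^4+O(\rho^6).
\end{equation}
Below we use that $\frac1{N|B|}\int_Bf\,dx=\frac{\la f\ra}{N+m}$ if $f$ is homogeneous of degree $m$, and the standard mean values $\la q\ra=S/N$,
$$
\la q^2\ra=\frac{S^2+2|\Ric|^2}{N(N+2)},\qquad\la\tr J^2\ra=\frac{|\Ric|^2+\frac32|\Rm|^2}{N(N+2)},\qquad\la\tr J''\ra=\frac{2\Delta_gS}{N(N+2)} .
$$
By the Gauss lemma, $\mathcal E_{z_0}(B,\gamma)=\int_B(\tr\gamma^{-1}+1)\sqrt{\det\gamma}\,dx-\int_\Sigma\sqrt{\det\gamma}\,d\sigma$. So \eqref{eq:metric} gives $\ell_2(z_0)=3s$ and
\begin{equation}\label{eq:l4}
\ell_4(z_0)=\frac{\la\frac18\tr J''+\frac1{12}\tr J^2-\frac7{72}q^2\ra}{N+4}
=\frac{18\Delta_gS+9|\Rm|^2-8|\Ric|^2-7S^2}{72N(N+2)(N+4)} .
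\end{equation}
Next, let $n$ be the euclidean normal of $\partial D$. Since $d\sigma_\gamma=\sqrt{\gamma^{-1}(n,n)\det\gamma}\,d\sigma$, we have
\begin{align*}
N|B|\,\ell_2(z)={}&\int_D\Bigl(\frac13\sum_iJ(\nabla u^i,\nabla u^i)-\frac q6\bigl(|\nabla u|^2+\lambda+a\cdot x\bigr)\Bigr)dx\\
&+\frac\nu6\int_{\partial D}\bigl(q-J(n,n)\bigr)|u|^2d\sigma .
\end{align*}
The term $J(n,n)$ is of second order in $w$, because $J(x)x=0$. We differentiate at $z_0$ and integrate the derivatives of $\phi_2$ by parts, using \eqref{eq:J}. This gives
$$
\ell_2'(z_0)z_2=\frac23\la w_2q\ra+\frac{4}{3N|B|}\int_B\Ric(x,\phi_2)\,dx+3(N+2)s^2+3s^2,
$$
where the last two terms come from the variations of $\nu$ and $\lambda$. As $Z$ is orthogonal to linear maps on every sphere centered at $0$, we find
\begin{align*}
\la w_2q\ra&=6(N+2)s^2+\frac{2b|E|^2}{N(N+2)},\\
\frac1{N|B|}\int_B\Ric(x,\phi_2)\,dx&=-\frac{2|\Ric|^2}{3N(N+2)^2(N+4)}+3s^2+\frac{b'|E|^2}{N(N+2)} .
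\end{align*}
Consequently,
$$
\tfrac12\ell_2'(z_0)z_2=\frac{7(N+3)S^2}{72N^2(N+2)^2}+\frac{(N^2+4N+6)|E|^2}{9N(N+1)^2(N+2)^2}-\frac{4|\Ric|^2}{9N(N+2)^2(N+4)} .
$$
Adding \eqref{eq:l4} and inserting $|\Ric|^2=|E|^2+S^2/N$, we obtain the quantity $Q$ in \eqref{eq:Q}. So \eqref{eq:W} follows from \eqref{eq:Wl}.
\end{proof}

\begin{rem}\label{rem:local}
For a fixed point $p$, the construction of $\Omega_{p,\rho}$ and Proposition~\ref{pro:exp} use only the metric near $p$. Hence Theorem~\ref{thm:2}(i) holds at each point of an arbitrary manifold, with constants depending on the point. This reproves \eqref{eq:lower}. The ellipsoids of \cite[Proposition 2.4]{FW} have $3(N+2)$ in place of the denominator $3(N+1)$ in \eqref{eq:shape}. The difference comes from the factor $\sqrt{\gamma^{-1}(n,n)}$ in the surface measure of the pulled back metric, which is omitted there. It has no effect on \eqref{eq:lower}.
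\end{rem}

\section{A global upper bound for $\nu_2$}\label{s:3}
The result of this section concerns domains of volume $|B|$ in an almost flat manifold. It will be applied to $(\M,\rho^{-2}g)$. We start with the euclidean objects
$$
X_0(x):=\frac{2x}{1+|x|^2},\qquad\tau(x):=\frac{|x|^2-1}{|x|^2+1}\in[-1,1).
$$
We have $|X_0|\le1$, and a direct computation gives
\begin{equation}\label{eq:k0}
\dv(|x|^2X_0)=(1+\tau)(N+1-\tau),\qquad k_0:=\dv(|x|^2X_0)-N-1=\tau(N-\tau).
\end{equation}
Thus $k_0$ has the sign of $|x|-1$, $|k_0|\ge|\tau|$, and $\partial_rk_0=N$ on $\Sigma$.

Given $L\ge100$, an \emph{$\eps$-triple at $p\in\M$} consists of a smooth embedding $\Psi:3LB\to\M$ with $\Psi(0)=p$ and maps $u,X\in C^1(3LB,\R^N)$ such that, with $\gamma=\Psi^*g$,
$$
\gamma(0)=\Id,\qquad|X|_\gamma\le1,\qquad\|\gamma-\Id\|_{C^1}+\|u-x\|_{C^1}+\|X-X_0\|_{C^1}\le\eps .
$$
Once a triple is chosen, we identify $3LB$ with its image and regard $X$ as a vector field.

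\begin{pro}\label{pro:global}
There exist $L\ge100$ and $\eps_0,C_0>0$, depending only on $N$, with the following property. Let the injectivity radius of $\M$ be at least $L$. Suppose that for every closed geodesic ball of radius $L/2$ we are given $\eps_0$-triples $(\Psi_p,u_p,X_p)$ at its points $p$, where $\Psi_p$ and $u_p$ depend continuously on $p$ in $C^1$. Let $\Omega\subset\M$ be a domain with $|\Omega|_g=|B|$ and $\nu_2(\Omega,g)\ge\frac12$. Then one of these triples $(\Psi,u,X)$ and a number $I\in[C_0^{-1},C_0]$ satisfy
\begin{equation}\label{eq:global}
\bigl(\nu-\nu_2(\Omega,g)\bigr)I\ge\lambda|B|+\int_{\Omega\cap LB}k\,dv_g+|\Omega\setminus LB|_g
\end{equation}
for all $\nu,\lambda\in[\frac12,2]$, where $k:=\nu\dv_g(|u|^2X)-|\nabla u|_g^2-\lambda$.
\end{pro}

In the proof, $\eps_0$ is always small in terms of $N$ and $L$. Then geodesic balls of radius $r\le2L$ have volume between $\frac12|B|r^N$ and $2|B|r^N$. The constants $C,C_1,C_2$ in this section depend on $N$ but \emph{not} on $L$. We fix $\Omega$ as in the proposition and let $\mu(A):=\sigma_g(A\cap\partial\Omega)$.

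\begin{lem}\label{lem:conc}
\begin{itemize}
\item[(i)] Every Borel set $A\subset\M$ satisfies $|\Omega\cap A|_g\le C_1\,\mu(\{\dist(\cdot,A)<4\})$.
\item[(ii)] If $L$ is large enough in terms of $N$, there exists $p_0\in\M$ with $\mu(B_g(p_0,L/5))\ge\frac{99}{100}\mu(\M)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In the chart of a triple at $y$, the set $\Omega$ fills at most half of $2B$. The relative isoperimetric inequality in $2B$ therefore gives
$$
|\Omega\cap B_g(y,1)|_g\le C\mu(B_g(y,3)).
$$
We integrate over all $y$ with $\dist(y,A)<1$ and apply Fubini's theorem.

(ii) Let $R=L/10$ and $f_y=(R-\dist(y,\cdot))_+$ for $y\in\M$. By \eqref{eq:var},
$$
\frac1{2\mu(\M)}\iint\bigl(f_y(x)-f_y(x')\bigr)^2d\mu(x)\,d\mu(x')\le2\,|\Omega\cap B_g(y,R)|_g .
$$
If $\dist(x,x')\ge2R$, the integrand is at least $R^2/4$ for all $y\in B_g(x,R/2)$. Integration over $y\in\M$ thus yields
$$
R^{N+2}\,(\mu\otimes\mu)\bigl(\{\dist(x,x')\ge2R\}\bigr)\le CR^N\mu(\M).
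$$
By (i) we have $\mu(\M)\ge|B|/C_1$. Hence the set on the left has measure at most $\mu(\M)^2/100$ if $L$ is large, and Fubini's theorem gives $p_0$.
\end{proof}

We now use the triples given on $\overline{B_g(p_0,L/2)}$. In the chart $\Psi_p$ let
$$
\zeta(x):=\min\{1,(2-|x|/L)_+\},\qquad U_p:=\zeta u_p ,
$$
and extend both by zero to $\M$. The next step is a version of Weinberger's center of mass argument \cite{Weinberger}.

\begin{lem}\label{lem:center}
There exists $p\in B_g(p_0,L/2)$ with $\int U_p\,d\mu=0$.
\end{lem}

\begin{proof}
The vector field $V(p):=d\Psi_p(0)\int U_p\,d\mu$ is continuous on $\overline{B_g(p_0,L/2)}$, which is diffeomorphic to a closed euclidean ball. At a boundary point $p$, write the inner unit normal as $d\Psi_p(0)\xi$ with $\xi\in\Sigma$. It is the initial velocity of the geodesic from $p$ to $p_0$. The Christoffel symbols in the chart $\Psi_p$ are $O(\eps_0)$, so $p_0$ has coordinates $\frac L2\xi+O(\eps_0L^2)$. Hence $\zeta=1$ and $\xi\cdot U_p\ge L/4$ on $B_g(p_0,L/5)$, whereas $|U_p|\le2L$ everywhere. By Lemma~\ref{lem:conc}(ii),
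$$
\xi\cdot\int U_p\,d\mu\ge\Bigl(\frac{99}{100}\cdot\frac L4-\frac{2L}{100}\Bigr)\mu(\M)>0 .
$$
So $V$ points inward along the boundary, and it has a zero by Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:global}]
Take the triple at the point $p$ from Lemma~\ref{lem:center}, and drop the index $p$. Besides $U$ we use the test function $\psi:=L(1-\zeta)$. It vanishes on $LB$, which contains $B_g(p_0,L/5)$ and so carries more than half of $\mu$. The Cauchy-Schwarz inequality therefore gives $\int(\psi-\bar\psi)^2d\mu\ge\frac12\int\psi^2d\mu$. Put
$$
\omega:=|U|^2+\tfrac12\psi^2,\qquad G:=|\nabla U|_g^2+|\nabla\psi|_g^2,\qquad I:=\int\omega\,d\mu .
$$
Applying \eqref{eq:var} to $U$ and to $\psi$, we get
\begin{equation}\label{eq:IG}
\nu_2(\Omega,g)\,I\le\int_\Omega G\,dv_g .
\end{equation}
Consider the Lipschitz vector field $Y:=\zeta|u|^2X$ on $\M$. From $|x|^2|X_0|\le2|x|$, $|\nabla\zeta|_g\le2/L$ and \eqref{eq:k0} we obtain
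$$
|Y|_g\le5L,\qquad|\dv_gY|\le C_2,\qquad G\le C_2\qquad\text{a.e. on }\M .
$$
In particular $I\le2C_2|B|$ by \eqref{eq:IG}.

On $LB$ we have $\omega=|u|^2\ge|Y|_g$. Outside $(L-5)B$ we have
$$
\omega\ge(L-6)^2\bigl(\zeta^2+\tfrac12(1-\zeta)^2\bigr)\ge\tfrac13(L-6)^2\ge\tfrac14L^2,
$$
and hence $\omega-|Y|_g\ge L^2/5$. The divergence theorem and Lemma~\ref{lem:conc}(i) with $A=\M\setminus LB$ give
$$
I\ge\int|Y|_g\,d\mu+\frac{L^2}5\mu\bigl(\M\setminus(L-5)B\bigr)\ge\int_\Omega\dv_gY\,dv_g+\frac{L^2}{5C_1}|\Omega\setminus LB|_g .
$$
We fix $L$ so large that Lemma~\ref{lem:conc}(ii) holds and $L^2/(5C_1)\ge3C_2+6$. Then
\begin{equation}\label{eq:I}
I\ge\int_{\Omega\cap LB}\dv_g(|u|^2X)\,dv_g+2(C_2+3)|\Omega\setminus LB|_g .
\end{equation}
By \eqref{eq:k0}, the function $\dv(|x|^2X_0)$ is nonnegative, and it is at least $\frac45$ for $|x|\ge\frac12$. Since $|\Omega\setminus\frac12B|_g\ge\frac23|B|$, inequality \eqref{eq:I} gives $I\ge|B|/2$ for small $\eps_0$.

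Finally, $G=|\nabla u|_g^2$ on $LB$, while $G+\lambda\le C_2+2$ a.e. Multiplying \eqref{eq:I} by $\nu\ge\frac12$ and subtracting $\int_\Omega(G+\lambda)\,dv_g$, we find
$$
\nu I-\int_\Omega G\,dv_g-\lambda|B|\ge\int_{\Omega\cap LB}k\,dv_g+|\Omega\setminus LB|_g .
$$
Together with \eqref{eq:IG}, this proves \eqref{eq:global}.
\end{proof}

From now on $L$ is fixed, and constants may depend on $\M$. In both applications the vector field has the form
\begin{equation}\label{eq:X}
X=\frac{\nabla_\gamma\beta}{\sqrt{|\nabla\beta|_\gamma^2+\beta^2}},\qquad\beta:=|\Phi_w^{-1}|^2-1 .
\end{equation}
It satisfies $|X|_\gamma\le1$, and $X=\eta$ on the boundary of $D=\Phi_w(B)$. For $w=0$ and $\gamma=\Id$ it equals $X_0$.

\section{Global asymptotics in all dimensions}\label{s:4}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
The lower bound follows from \eqref{eq:lower}, since $p$ is arbitrary. For the upper bound we use harmonic coordinates. By Anderson's theorem \cite{Anderson}, our hypotheses give $r_0,C>0$ such that every $p_0\in\M$ is the center of a smooth harmonic chart, parametrized over $r_0B$, in which
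$$
\tfrac12\Id\le(g_{ij})\le2\,\Id,\qquad\|g_{ij}\|_{C^{1,1/2}(r_0B)}+\|g_{ij}\|_{W^{2,2N}(r_0B)}\le C .
$$
(The Sobolev bound follows from the H\"older bound, after decreasing $r_0$, by interior estimates for the elliptic equation which expresses $\Ric$ in harmonic coordinates.)

Let $p$ have coordinates $y\in\frac{r_0}2B$. Put $A=(g_{ij}(y))^{-1/2}$, let $\Gamma$ denote the Christoffel symbols at $y$, and define in these coordinates
$$
F_p(x):=y+Ax-\tfrac12\Gamma(Ax,Ax).
$$
This map embeds a ball of uniform radius and depends continuously on $p$. The metric $F_p^*g$ is uniformly bounded in $C^{1,1/2}\cap W^{2,2N}$, and at the origin it equals $\Id$ and has vanishing first derivatives. Let $\Psi_p(x)=F_p(\rho x)$ and $\gamma=\Psi_p^*(\rho^{-2}g)=\Id+h$. Then
\begin{equation}\label{eq:h}
\|h\|_{C^1(3LB)}+\|\partial^2h\|_{L^{2N}(B)}\le C\rho^{3/2}.
\end{equation}
Take $u=x$, and take $X$ from \eqref{eq:X} with $w=0$. For small $\rho$, these triples satisfy the assumptions of Proposition~\ref{pro:global} on $(\M,\rho^{-2}g)$.

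Now let $|\Omega|_g=|B|\rho^N$. We may assume that $\nu_2(\Omega,\rho^{-2}g)=\rho\,\nu_2(\Omega,g)$ is at least $\frac12$. For the triple provided by the proposition, we choose $\lambda=1$ and
$$
\nu:=\frac{\int_B(\tr\gamma^{-1}+1)\,dv_\gamma-|B|}{\sigma_\gamma(\Sigma)}=1+O(\rho^{3/2}).
$$
Then $\int_Bk\,dv_\gamma=-|B|$ by the divergence theorem, so \eqref{eq:global} gives
$$
\bigl(\nu-\rho\,\nu_2(\Omega,g)\bigr)I\ge\int_{(\Omega\cap LB)\setminus B}k\,dv_\gamma-\int_{B\setminus\Omega}k\,dv_\gamma .
$$
We have $|k-k_0|\le C\rho^{3/2}$ on $LB$. Thus $k$ has the sign of $|x|-1$ outside a shell of volume $O(\rho^{3/2})$, and $k=O(\rho^{3/2})$ on this shell. It follows that
\begin{equation}\label{eq:nu}
\rho\,\nu_2(\Omega,g)\le\nu+C\rho^3 .
\end{equation}
To estimate $\nu$, we expand it in $h$ and integrate by parts twice. (The same weight occurs in the work of Miao and Tam \cite{MT} on the volume functional.) We get
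\begin{align*}
2N|B|(\nu-1)&=(N-1)\int_B\tr h\,dx-\int_\Sigma\bigl(\tr h-h(\theta,\theta)\bigr)d\sigma+O(\rho^3)\\
&=\int_B\frac{1-|x|^2}2\Bigl(\sum_{i,j}\partial_i\partial_jh_{ij}-\Delta\tr h\Bigr)dx+O(\rho^3).
\end{align*}
The last bracket differs from the scalar curvature $\rho^2S\circ\Psi_p$ of $\gamma$ by $O(|h||\partial^2h|+|\partial h|^2)$. By \eqref{eq:h}, this error is $O(\rho^3)$ in $L^1(B)$. The weight is nonnegative and has integral $|B|/(N+2)$. Hence
$$
\nu\le1+\frac{S_\M}{2N(N+2)}\rho^2+C\rho^3 .
$$
All constants are independent of $\Omega$, so \eqref{eq:nu} finishes the proof.
\end{proof}

\begin{rem}\label{rem:inj}
Give $\R\times S^1$ a metric $dt^2+f(t)^2d\theta^2$, where $\log f$ has bounded first and second derivatives and $f=2^{-j}$ on $[2j,2j+1]$ for $j\ge1$. This surface is complete and has bounded curvature. For $\ell=2^{-j}$ it contains a flat cylinder of radius $\ell$ and length $2\ell$. For this domain $\rho=2\ell$, and $\nu_2=\tanh(1)/\ell$ by separation of variables. Thus $\limsup_{v\to0}\rho\WB_\M(v)\ge2\tanh1>1$.
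\end{rem}

\section{The maximizing domains}\label{s:5}
\begin{proof}[Proof of Theorem~\ref{thm:2}(ii) and (iii)]
Let $|\Omega|_g=|B|\rho^N$ with $\rho$ small. We work on $(\M,\rho^{-2}g)$, and all volumes below refer to this metric. If $\rho\,\nu_2(\Omega,g)<\frac12$, then \eqref{eq:stab} holds for any $p$ and small $c$, because $W=1+O(\rho^2)$. So we assume $\rho\,\nu_2(\Omega,g)\ge\frac12$.

For a frame $e$, take $w,u,\nu,\lambda,a$ from the solution $z(e,\rho)$, and define $X$ by \eqref{eq:X}. On $3LB$ we have
\begin{equation}\label{eq:close}
\|\gamma_{e,\rho}-\Id\|_{C^2}+\|u-x\|_{C^2}+\|X-X_0\|_{C^2}+|\nu-1|+|\lambda-1|+|a|\le C\rho^2 .
\end{equation}
Choose a smooth frame field on each closed geodesic ball of radius $L/2$. Then Proposition~\ref{pro:global} applies to the triples $(\Psi_{e,\rho},u,X)$. It gives a frame $e$ at a point $p$ for which \eqref{eq:global} holds with $\nu=W(p,\rho)$ and $\lambda=\lambda(e,\rho)$.

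Since $X=\eta$ on $\partial D$ and the components of $u$ are eigenfunctions, we have
\begin{equation}\label{eq:intk}
\int_Dk\,dv_\gamma=\nu\int_{\partial D}|u|^2d\sigma_\gamma-\int_D|\nabla u|_\gamma^2\,dv_\gamma-\lambda|B|=-\lambda|B| .
\end{equation}
The function $|X|_\gamma$ is maximal on $\partial D$. Hence $\gamma(\nabla_\eta X,\eta)=0$ there, and so $\dv_\gamma X=H$ on $\partial D$. Equation \eqref{eq:c} therefore says that
$$
\tilde k:=k-a\cdot x\qquad\text{vanishes on }\partial D .
$$
By \eqref{eq:close}, $\|\tilde k-k_0\|_{C^1(LB)}\le C\rho^2$. Thus $\partial_r\tilde k\ge1$ on a fixed shell around $\Sigma$ which contains $\partial D$. Outside this shell, $\tilde k$ has the sign of $k_0$ and is bounded away from zero. It follows that $\tilde k<0$ in $D$, $\tilde k>0$ in $LB\setminus\overline D$, and
$$
|\tilde k(r\theta)|\ge c\,|r-1-w(\theta)|\qquad\text{in }LB .
$$
In particular $|LB\cap\{|\tilde k|\le t\}|_\gamma\le Ct$ for all $t>0$. Taking $t=|A|_\gamma/(2C)$, we see that $\int_A|\tilde k|\,dv_\gamma\ge c|A|_\gamma^2$ for every measurable $A\subset LB$.

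Let $\delta\le2|B|$ be the volume of $\Omega\triangle\Omega_{p,\rho}$. From \eqref{eq:global} and \eqref{eq:intk} we obtain
\begin{align*}
\bigl(W(p,\rho)-\rho\,\nu_2(\Omega,g)\bigr)I&\ge\int_{\Omega\cap LB}k\,dv_\gamma-\int_Dk\,dv_\gamma+|\Omega\setminus LB|\\
&\ge\int_{(\Omega\triangle D)\cap LB}|\tilde k|\,dv_\gamma+|\Omega\setminus LB|-L|a|\delta\ \ge\ c\delta^2-L|a|\delta .
\end{align*}
Young's inequality, the bounds on $I$ and Lemma~\ref{lem:a} now give, with new constants,
$$
W(p,\rho)-\rho\,\nu_2(\Omega,g)\ge c\delta^2-C|a|^2\ge c\delta^2-C'\rho^4\bigl(W^*(\rho)-W(p,\rho)\bigr).
$$
We add $W^*(\rho)-W(p,\rho)$ to both sides. If $C'\rho^4\le\frac12$, this proves \eqref{eq:stab}.

In particular $\rho\WB_\M(v)\le W^*(\rho)$, and the domains $\Omega_{p,\rho}$ show that equality holds. If $\Omega$ is a maximizer, then both terms on the right of \eqref{eq:stab} vanish. Lipschitz domains which agree up to a null set are equal, so $\Omega=\Omega_{p,\rho}$ with $W(p,\rho)=W^*(\rho)$. The converse follows from part (i).
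\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
(i) By compactness $W(\cdot,\rho)$ has maximum points, so maximizers exist. Let $p_\rho$ be any maximum point, and fix $p_*$ with $S(p_*)=S_\M$ and $Q(p_*)=Q_\M$. By \eqref{eq:W},
$$
0\le W(p_\rho,\rho)-W(p_*,\rho)=\frac{S(p_\rho)-S_\M}{2N(N+2)}\rho^2+\bigl(Q(p_\rho)-Q_\M\bigr)\rho^4+O(\rho^6).
$$
Hence $S(p_\rho)\to S_\M$, and so $\limsup Q(p_\rho)\le Q_\M$. The first term on the right is nonpositive. It follows that $Q(p_\rho)\to Q_\M$ and $W^*(\rho)=W(p_*,\rho)+o(\rho^4)$.

(ii) The function $\rho^{-2}(W-1)$ is smooth and even in $\rho$, and at $\rho=0$ it is a positive multiple of $S$. By the implicit function theorem, $W(\cdot,\rho)$ has exactly one critical point $p_j(\rho)$ near each of the finitely many global maximum points of $S$, and $p_j$ is smooth and even. By (i), every maximum point is one of the $p_j(\rho)$, which gives the uniqueness statement. Moreover, $W^*$ is the maximum of the finitely many smooth even functions $W(p_j(\rho),\rho)$. The lexicographically largest of their Taylor series is then an asymptotic expansion of $W^*$.
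\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
(i) Let $A(r)\,dr\,d\theta$ be the volume element in polar coordinates, and put $F(r)=A(r)^{-1}\int_0^rA$ (compare \cite{BS,CR}). This function extends to a smooth odd function with $F'(0)=1/N$. If $f'=F$, then $y\mapsto f(\dist(p,y))$ has Laplacian $1$ near $p$, for every $p$. Differentiating with respect to $p$, we see that the map $F(r)\theta$ is harmonic.

Consider the geodesic ball of volume $v$ centered at $p$, in the chart $\Psi_{e,\rho}$, and let $u$ be the positive multiple of $F(r)\theta$ normalized as in \eqref{eq:d}. The functions $|u|^2$, $|\nabla u|_\gamma^2=\frac12\Delta_\gamma|u|^2$ and $H$ depend only on the radius. So \eqref{eq:sys} holds with $a=0$, $K=0$ and constants $\nu,\lambda$ which do not depend on $p$. This solution tends to $z_0$ as $\rho\to0$. By the uniqueness in Proposition~\ref{pro:ift}, $\Omega_{p,\rho}$ is the geodesic ball and $W(\cdot,\rho)$ is constant. Now Theorem~\ref{thm:2} gives the claim.

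(ii) Fix $p\in\M$. By Remark~\ref{rem:local}, we have $W(p,\rho)\le\rho\WB_\M(v)\le\rho\WB_{\M_\kappa}(v)$ for small $\rho$. By Theorem~\ref{thm:2}, the last quantity has the expansion \eqref{eq:W} with the curvature of $\M_\kappa$. The terms of order $\rho^2$ show that $S\equiv N(N-1)\kappa$, and so $\Delta_gS=0$. The terms of order $\rho^4$ then give
$$
|\Rm|^2\le2N(N-1)\kappa^2=\frac{2S^2}{N(N-1)} .
$$
The right hand side is the squared norm of the scalar part in the orthogonal decomposition of $\Rm$. Hence the other parts vanish, and the sectional curvature equals $\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderson} M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds. Invent. Math. 102 (1990), 429--445.
\bibitem{BS} Binoy and G. Santhanam, Sharp upper bound and a comparison theorem for the first nonzero Steklov eigenvalue. arXiv:1208.1690.
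\bibitem{BDR} L. Brasco, G. De Philippis and B. Ruffini, Spectral optimization for the Stekloff-Laplacian: the stability issue. J. Funct. Anal. 262 (2012), 4675--4710.
\bibitem{Brock} F. Brock, An isoperimetric inequality for eigenvalues of the Stekloff problem. Z. Angew. Math. Mech. 81 (2001), 69--71.
\bibitem{CR} P. Castillon and B. Ruffini, A spectral characterization of geodesic balls in non-compact rank one symmetric spaces. arXiv:1611.06081.
\bibitem{Cheng} L. Cheng, The power series expansions of logarithmic Sobolev, $\mathcal W$-functionals and scalar curvature rigidity. arXiv:2409.06117.
\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, Some recent developments on the Steklov eigenvalue problem. arXiv:2212.12528.
\bibitem{DS} E. Delay and P. Sicbaldi, Extremal domains for the first eigenvalue in a general compact Riemannian manifold. arXiv:1302.4221.
\bibitem{Eichhorn} J. Eichhorn, The boundedness of connection coefficients and their derivatives. Math. Nachr. 152 (1991), 145--158.
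\bibitem{Escobar} J. F. Escobar, An isoperimetric inequality and the first Steklov eigenvalue. J. Funct. Anal. 165 (1999), 101--116.
\bibitem{FW} M. M. Fall and T. Weth, Profile expansion for the first nontrivial Steklov eigenvalue in Riemannian manifolds. arXiv:1502.00594.
\bibitem{Gray} A. Gray, The volume of a small geodesic ball of a Riemannian manifold. Michigan Math. J. 20 (1973), 329--344.
\bibitem{MT} P. Miao and L.-F. Tam, On the volume functional of compact manifolds with boundary with constant scalar curvature. Calc. Var. Partial Differential Equations 36 (2009), 141--171.
\bibitem{Nardulli} S. Nardulli, The isoperimetric profile of a compact Riemannian manifold for small volumes. arXiv:0710.1396.
\bibitem{PS} F. Pacard and P. Sicbaldi, Extremal domains for the first eigenvalue of the Laplace-Beltrami operator. Ann. Inst. Fourier 59 (2009), 515--542.
\bibitem{PX} F. Pacard and X. Xu, Constant mean curvature spheres in Riemannian manifolds. Manuscripta Math. 128 (2009), 275--295.
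\bibitem{Weinberger} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem. J. Rational Mech. Anal. 5 (1956), 633--636.
\bibitem{Weinstock} R. Weinstock, Inequalities for a classical eigenvalue problem. J. Rational Mech. Anal. 3 (1954), 745--753.
\bibitem{Ye} R. Ye, Foliation by constant mean curvature spheres. Pacific J. Math. 147 (1991), 381--396.
\end{thebibliography}

\end{document}
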